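\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\BD}{\mathsf{BD}}
\newcommand{\LBD}{\mathcal{L}_\BD}
\newcommand{\Ltri}{\mathcal{L}_\triangle}
\newcommand{\Lcirc}{\mathcal{L}_\circ}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\glut}{\mathsf{glut}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\conp}{\mathsf{coNP}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\SigP}[1]{\Sigma^{\mathsf{P}}_{#1}}
\newcommand{\PiP}[1]{\Pi^{\mathsf{P}}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{convention}{Convention}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Complexity of Paraconsistent Abduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Bienvenu, Inoue, and Kozhemiachenko that solution existence for abduction in Belnap--Dunn logic is $\SigP2$-complete. We prove it by a direct reduction from quantified Boolean formulas that introduces no new variables. The same reduction covers both languages of hypotheses and both arbitrary and proper solutions, and it repairs a step that fails in the original argument. We then obtain short proofs of their bounds for solution recognition, relevance, and necessity. Finally, we show that their upper bounds for theory-minimal solutions are tight.
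\end{abstract}

\section{Introduction}

Abduction asks for hypotheses that are consistent with a theory $\Gamma$ and, together with it, entail an observation $\chi$. In classical propositional logic, the existence of such an explanation is $\SigP2$-complete~\cite{EG}. A contradictory theory, however, explains nothing classically, which motivates the use of a paraconsistent logic such as the four-valued logic $\BD$ of Dunn and Belnap~\cite{Dunn,Belnap}.

\paragraph{Abduction in $\BD$}
Bienvenu, Inoue, and Kozhemiachenko~\cite{BIK} study explanations whose literals may use either $\triangle$ (presence of supporting information) or $\circ$ (reliability of information). Their central result, Theorem~13, says that solution existence is $\SigP2$-complete in both languages. Their upper bound goes through an analysis of solution recognition. Their lower bound takes a special family of classical abduction problems from~\cite{EG} and applies an embedding of classical logic into $\BD$. One direction of that reduction fails (Remark~\ref{rem:gap}).

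A journal version~\cite{BIKj} also treats theories with implication. We have had access only to its abstract, so our comparisons and theorem numbers refer to the arXiv text of~\cite{BIK}. The journal version may already contain a repair, or the bounds of Section~\ref{ssec:theory}.

\paragraph{Related Reductions}
Encoding the existential variables of a quantified Boolean formula (QBF) as hypotheses goes back to Eiter and Gottlob~\cite{EG}. The closest precedent for our proof is due to Creignou, Schmidt, and Thomas~\cite{CST}. They reduce QBF to classical abduction with monotone theories and observations, using auxiliary variables to simulate negation. This is relevant because $\BD$ formulas are monotone in their literals. Our two building blocks, a disjunction of contradictions and a conjunction of excluded middles, are those of the embedding in~\cite[Proposition~4]{BIK}. We combine them differently.

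\paragraph{Contributions}
We prove the existence theorem in full from the monotonicity of $\BD$ and the hardness of QBF alone. The idea is to put the contradictions \emph{into the theory, as a disjunct}. A contradictory hypothesis then satisfies the theory outright and leaves it nothing to contribute. We also derive the other bounds for $\BD$ abduction in~\cite[Table~2]{BIK}, and we supply the lower bounds left open there. Table~\ref{tab:results} lists the results.

\paragraph{Plan of the Paper}
Section~\ref{sec:BD} gives the definitions. Section~\ref{sec:existence} contains the whole proof of the existence theorem. Section~\ref{sec:other} deals with the remaining reasoning tasks, and Section~\ref{sec:discussion} concludes.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Task & $\Ltri$ & $\Lcirc$ & Theorem\\
\midrule
Existence of a (proper) solution & $\SigP2$ & $\SigP2$ & \ref{thm:existence}\\
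Recognition of (proper) solutions & $\conp$ & $\DP$ & \ref{thm:recognition}\\
Recognition of $\models$-minimal solutions & $\DP$ & $\DP$ & \ref{thm:recognition}\\
Relevance / necessity (all, proper, $\models$-minimal) & $\SigP2$ / $\PiP2$ & $\SigP2$ / $\PiP2$ & \ref{thm:relevance}\\
Recognition of theory-minimal solutions & $\PiP2$ & $\PiP2$ & \ref{thm:theory}\\
Relevance / necessity (theory-minimal) & $\SigP3$ / $\PiP3$ & $\SigP3$ / $\PiP3$ & \ref{thm:theory}\\
\bottomrule
\end{tabular}
\caption{Each task is complete for the class shown.}
\label{tab:results}
\end{table}

\section{$\BD$ and its Abduction Problems}\label{sec:BD}

We use Dunn's form of the semantics, in which truth and falsity are independent. A \emph{propositional literal} is a variable or its negation, and $\Lit(X)$ is the set of such literals over the variables $X$.

\begin{definition}[Semantics]
The language $\LBD$ has the connectives $\neg,\wedge,\vee$. The languages $\Ltri$ and $\Lcirc$ add $\triangle$ and $\circ$, respectively, and $\bullet\phi$ abbreviates $\neg{\circ}\phi$. A \emph{valuation} is an arbitrary set $v$ of propositional literals. Under $v$:
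\begin{itemize}
\item $p$ is true iff $p\in v$, and false iff $\neg p\in v$;
\item $\neg$ exchanges truth and falsity;
\item a conjunction is true iff both conjuncts are true, and false iff at least one is false; disjunction is dual;
\item $\triangle\phi$ is true iff $\phi$ is true, and $\circ\phi$ is true iff $\phi$ is true or false but not both; each of these two formulas is false iff it is not true.
\end{itemize}
If $\phi$ is true under $v$, we write $v\Vdash\phi$ and say that $v$ \emph{satisfies}, or is a \emph{model} of, $\phi$. We write $\Gamma\models\chi$ if every model of $\Gamma$ satisfies $\chi$.
\end{definition}

The four subsets of $\{p,\neg p\}$ are Belnap's four values of $p$, so $\models$ is the relation $\models_\BD$ of~\cite{BIK}. An \emph{assignment to $X$} is a subset of $\Lit(X)$ that contains exactly one of $x,\neg x$ for each $x\in X$. Under an assignment, $\neg,\wedge,\vee$ behave classically.

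Let $\phi\in\LBD$. Induction on $\phi$, for truth and falsity simultaneously, gives \emph{monotonicity}:
\begin{equation}\tag{M}\label{eq:M}
\text{if } v\subseteq w \text{ and } v\Vdash\phi, \text{ then } w\Vdash\phi.
\end{equation}
The same induction shows that $\phi$ is true if all literals over its variables are present, and is not true if none is.

\begin{definition}[Problems and solutions \cite{BIK}]
The \emph{$\Ltri$-literals} are $l$, $\triangle l$, and $\neg\triangle l$ for propositional literals $l$. The \emph{atomic $\Lcirc$-literals} are $p$, $\neg p$, $\circ p$, and $\bullet p$. A \emph{term} is a conjunction of literals, identified with the set of its conjuncts.

An \emph{abduction problem} $\langle\Gamma,\chi,\Hyp\rangle$ consists of a finite theory $\Gamma\subseteq\LBD$, an observation $\chi\in\LBD$ with $\Gamma\not\models\chi$, and a finite set $\Hyp$ of hypotheses. These are either all $\Ltri$-literals or all atomic $\Lcirc$-literals. A term $\tau\subseteq\Hyp$ is
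\begin{itemize}
\item a \emph{solution} if $\Gamma\cup\tau$ has a model and $\Gamma,\tau\models\chi$;
\item a \emph{proper solution} if, in addition, $\tau\not\models\chi$.
\end{itemize}
A proper solution $\tau$ is
\begin{itemize}
\item \emph{$\models$-minimal} if no proper solution $\sigma$ has $\tau\models\sigma$ and $\sigma\not\models\tau$;
\item \emph{theory-minimal} if no proper solution $\sigma$ has $\Gamma,\tau\models\sigma$ and $\Gamma,\sigma\not\models\tau$.
\end{itemize}
For a given class of solutions, a hypothesis is \emph{relevant} if some member of the class contains it, and \emph{necessary} if no member omits it.
\end{definition}

\begin{convention}
As in~\cite{BIK}, inputs are assumed to satisfy $\Gamma\not\models\chi$. This matters only for the $\conp$ upper bound in Theorem~\ref{thm:recognition}. Every problem that we construct meets the condition.
\end{convention}

We use two standard results. First, deciding the truth of a QBF with $k$ alternating quantifier blocks is $\SigP{k}$-complete if the first block is existential, and $\PiP{k}$-complete if it is universal~\cite{Stockmeyer,Wrathall}. Second, given classical formulas $\alpha$ and $\beta$, it is $\DP$-complete to decide whether $\alpha$ is satisfiable and $\beta$ is unsatisfiable~\cite{PY}. Either formula may of course be replaced by its negation.

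\section{Complexity of Solution Existence}\label{sec:existence}

For non-empty finite sets of variables $X$ and $Y$, put
\[
\glut(X)=\bigvee_{x\in X}(x\wedge\neg x),
\qquad
\full(Y)=\bigwedge_{y\in Y}(y\vee\neg y).
\]
A set $u\subseteq\Lit(X)$ fails to satisfy $\glut(X)$ iff it is \emph{contained in} an assignment to $X$. A valuation satisfies $\full(Y)$ iff it \emph{contains} an assignment to $Y$.

The following example shows the obstacle and how we avoid it.

\begin{example}
Let $\phi=(x\wedge y)\vee(\neg x\wedge\neg y)$, so that $\exists x\forall y\,\phi$ is false. Over the theory $\{y\vee\neg y\}$, the term $x\wedge\neg x$ nevertheless explains $\phi$, since contradictions have models. Over the theory $\{(x\wedge\neg x)\vee(y\vee\neg y)\}$ it does not: the valuation $\{x,\neg x\}$ satisfies the theory and the term, but not $\phi$.
\end{example}

\begin{theorem}\label{thm:existence}
For $\Ltri$-hypotheses as well as for atomic $\Lcirc$-hypotheses, the existence of a solution and the existence of a proper solution are both $\SigP2$-complete.
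\end{theorem}

\begin{proof}
For membership, guess $\tau\subseteq\Hyp$ and a model of $\Gamma\cup\tau$. For a proper solution, also guess a model of $\tau$ that does not satisfy $\chi$. Formulas can be evaluated in polynomial time, so one call to an $\np$ oracle then decides whether $\Gamma,\tau\models\chi$.

For hardness, take a QBF $\exists X\forall Y\,\phi$ with $\phi\in\LBD$ and $X,Y$ disjoint and non-empty. Let $\Hyp$ consist of all literals of the chosen language over $X$, and set
\begin{equation}\label{eq:reduction}
\Gamma=\{\glut(X)\vee\full(Y)\},\qquad \chi=\full(Y)\wedge\phi.
\end{equation}
The valuation $\Lit(X)$ shows that $\Gamma\not\models\chi$. We prove that a true QBF yields a proper solution, and that any solution makes the QBF true.

Suppose that an assignment $a$ to $X$ witnesses the QBF. Depending on the language, let
\[
\tau=a\cup\{\neg\triangle l\mid l\in\Lit(X)\setminus a\}
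\qquad\text{or}\qquad
\tau=a\cup\{\circ x\mid x\in X\}.
\]
In both cases, $v\Vdash\tau$ iff $v\cap\Lit(X)=a$. Thus $a\cup\Lit(Y)$ is a model of $\Gamma\cup\tau$, while $a$ satisfies $\tau$ but not $\chi$. Any model $v$ of $\Gamma\cup\tau$ fails $\glut(X)$, so it satisfies $\full(Y)$ and contains an assignment $b$ to $Y$. As $a\cup b\Vdash\phi$, \eqref{eq:M} gives $v\Vdash\chi$. Hence $\tau$ is a proper solution.

Conversely, let $\tau$ be a solution. It mentions only variables of $X$, so it has a model $u\subseteq\Lit(X)$. Since $u$ fails $\full(Y)$, it fails $\chi$, and so it cannot satisfy $\Gamma$. In particular, $u$ fails $\glut(X)$ and is contained in an assignment $a$ to $X$. For every assignment $b$ to $Y$, the valuation $u\cup b$ satisfies $\Gamma\cup\tau$ and therefore $\phi$. By~\eqref{eq:M}, $a\cup b\Vdash\phi$. Hence $a$ witnesses the QBF.
\end{proof}

\begin{remark}\label{rem:gap}
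In the reduction of~\cite[Theorem~13]{BIK}, the hypotheses are pairs of variables $r,r'$. The theory contains $(r\wedge\neg r')\vee(\neg r\wedge r')$, and the observation has $r\wedge\neg r$ and $r'\wedge\neg r'$ among its disjuncts. The term $r\wedge r'$ is consistent with the theory in $\BD$, and together they entail $(r\wedge\neg r)\vee(r'\wedge\neg r')$. So this term is a solution whether or not the classical instance has one.

Hypotheses with $\triangle$ or $\circ$ cannot be avoided here. If $\Hyp$ contains only propositional literals, then $\Gamma\cup\Hyp$ always has a model. A solution then exists iff $\Gamma,\Hyp\models\chi$, which is a $\conp$ condition.
\end{remark}

\section{Complexity of the Other Reasoning Tasks}\label{sec:other}

We now turn to the remaining rows of Table~\ref{tab:results}. Theorems~\ref{thm:recognition} and~\ref{thm:relevance} and the upper bounds in Theorem~\ref{thm:theory} correspond to Theorems~9--12, 14, and~15 of~\cite{BIK}.

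\subsection{Solution Recognition}

The models of a term are described by a set of permitted values for each variable. Hence satisfiability of terms, and entailment between satisfiable terms, can be checked one variable at a time. Testing minimality by weakening one variable, and forcing classical values by $\circ$, are devices from~\cite[Theorem~11 and Lemma~2]{BIK}.

\begin{theorem}\label{thm:recognition}
Recognition of solutions, and of proper solutions, is $\conp$-complete for $\Ltri$ and $\DP$-complete for $\Lcirc$. Recognition of $\models$-minimal solutions is $\DP$-complete for both languages.
\end{theorem}

\begin{proof}
We begin with membership. Unsatisfiable terms are rejected at once. The condition $\Gamma,\tau\models\chi$ is in $\conp$, while consistency with $\Gamma$ and properness are in $\np$. This gives $\DP$. An $\Ltri$-term only requires some propositional literals and forbids others, so it has a least and a greatest model. By~\eqref{eq:M}, it is consistent with $\Gamma$ iff the greatest model satisfies $\Gamma$, and $\tau\not\models\chi$ iff the least model fails $\chi$. These tests are polynomial, which gives $\conp$.

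For minimality, call $\tau'\subseteq\Hyp$ a \emph{local weakening} of $\tau$ if it is strictly weaker than $\tau$ and differs from it only in the literals on one variable. There are at most $2^6$ of these per variable, and they inherit consistency and properness from $\tau$. Suppose that a solution $\sigma$ is strictly weaker than $\tau$. Then $\sigma$ permits a value of some $p$ that $\tau$ excludes. Replacing the $p$-literals of $\tau$ by those of $\sigma$ gives a local weakening that entails $\sigma$. Thus a proper solution is $\models$-minimal iff $\Gamma,\tau'\not\models\chi$ for all its local weakenings $\tau'$. This is one more $\np$ condition.

For hardness, let $\alpha,\beta\in\LBD$ have disjoint sets of variables, with union $W$, and let $r,s$ be fresh. By~\eqref{eq:M}, $\full(W)$ entails a formula of $\LBD$ over $W$ iff that formula is a classical tautology. Consider, in either language,
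\[
\bigl\langle\{\full(W)\},\ \full(W)\wedge\beta\wedge r\wedge(\alpha\vee s),\ \{r,s\}\bigr\rangle.
\]
The theory does not entail $r$, so every solution contains $r$. No term entails $\full(W)$, so every solution is proper. The term $r\wedge s$ is a solution iff $\beta$ is a tautology, which gives $\conp$-hardness. The term $r$ is a solution iff both $\alpha$ and $\beta$ are tautologies. Hence $r\wedge s$ is $\models$-minimal iff $\beta$ is a tautology and $\alpha$ is not, which gives $\DP$-hardness.

Finally, for $\Lcirc$, take $\langle\{\alpha\wedge r\},\beta\wedge r,\tau\rangle$ with $\tau=\{\circ p\mid p\in W\}$. The valuation consisting of $r$ and all literals over the variables of $\alpha$ satisfies the theory but not the observation. The term $\tau$ makes all variables of $W$ classical and does not entail $r$. So it is a solution iff it is a proper solution iff $\alpha$ is classically satisfiable and $\beta$ is a tautology.
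\end{proof}

\subsection{Relevance and Necessity}

\begin{theorem}\label{thm:relevance}
In both languages, relevance is $\SigP2$-complete and necessity is $\PiP2$-complete. This holds for arbitrary, proper, and $\models$-minimal solutions.
\end{theorem}

\begin{proof}
For membership of relevance and of non-necessity in $\SigP2$, guess a term that contains (respectively, omits) the hypothesis and apply Theorem~\ref{thm:recognition}.

For hardness, take the problem~\eqref{eq:reduction} and fresh variables $r,s$, and form $\langle\Gamma,\chi\wedge r,\Hyp\cup\{r,s\}\rangle$. Any solution of this problem contains $r$, and deleting $r$ and $s$ from it leaves a solution of~\eqref{eq:reduction}. So there is no solution if the QBF is false.

If the QBF is true, let $\tau$ be a proper solution of~\eqref{eq:reduction}. Then $\tau\wedge r$ is a proper solution of the new problem. Among the finitely many proper solutions that it entails, choose a weakest one. This solution is $\models$-minimal, contains $r$, and omits $s$ because $\tau\wedge r\not\models s$. Hence, for each of the three classes, $r$ is relevant iff the QBF is true, and $s$ is necessary iff it is false.
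\end{proof}

\subsection{Theory-Minimal Solutions}\label{ssec:theory}

The lower bounds in the next theorem go beyond~\cite{BIK}, and nothing above depends on them. Here contradictions are ruled out by properness.

\begin{theorem}\label{thm:theory}
In both languages, recognition of theory-minimal solutions is $\PiP2$-complete. With respect to these solutions, relevance is $\SigP3$-complete and necessity is $\PiP3$-complete.
\end{theorem}

\begin{proof}
To refute the theory-minimality of $\tau$ with an $\np$ oracle, either check that it is not a proper solution, or guess a proper solution $\sigma$ with $\Gamma,\tau\models\sigma$ and $\Gamma,\sigma\not\models\tau$. So recognition is in $\PiP2$. Guessing $\tau$ first gives the other two upper bounds.

For hardness, take a QBF $\forall Z\exists X\forall Y\,\phi$ with disjoint non-empty blocks. Call an assignment $c$ to $Z$ \emph{good} if it makes $\exists X\forall Y\,\phi$ true. Let $r,s$ be fresh, let $h$ be $\neg\triangle s$ or $\circ s$ according to the language, and set
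\begin{align*}
\Gamma&=\bigl\{\full(Y),\ (s\wedge\neg s)\vee\bigl(r\wedge\textstyle\bigwedge\Lit(X)\bigr)\bigr\},\\
\chi&=\glut(Z)\vee\bigl(\full(Z)\wedge\bigl(\glut(X)\vee(\full(Y)\wedge\phi\wedge r)\bigr)\bigr),\\
\Hyp&=\{h,r\}\cup\Lit(X\cup Z).
\end{align*}
The valuation $\Lit(Y\cup\{s\})$ shows that $\Gamma\not\models\chi$. We make three observations.

\emph{(i) Each proper solution $\tau$ meets $\Lit(Z)$ in an assignment, which we call its base, and $\Gamma,\tau$ entails no other literal of $\Lit(Z)$.} Since $Z$ does not occur in $\Gamma$, some model of $\Gamma\cup\tau$ contains only those literals of $\Lit(Z)$ that are in $\tau$. By properness this model fails $\glut(Z)$. As it satisfies $\chi$, it satisfies $\full(Z)$.

\emph{(ii) For every assignment $c$ to $Z$, the term $c\cup\{h\}$ is a proper solution, and with $\Gamma$ it entails $r$ and all of $\Lit(X)$.} The entailments, including that of $\chi$, hold because $h$ excludes $s\wedge\neg s$. The valuation $c\cup\{\neg s\}$ satisfies the term but not $\chi$. Adding $r$ and $\Lit(X\cup Y)$ to it gives a model of the term and of $\Gamma$.

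\emph{(iii) A proper solution with base $c$ that omits $h$ exists iff $c$ is good, and every such solution contains $r$.} If $a$ witnesses that $c$ is good, then $c\cup a\cup\{r\}$ is a solution by~\eqref{eq:M}. It is proper because, read as a valuation, it fails $\chi$. Conversely, let $\sigma$ be such a solution. By properness, $\sigma\cap\Lit(X)$ is contained in an assignment $a$ to $X$. For each assignment $b$ to $Y$, the valuation $\sigma\cup b\cup\{s,\neg s\}$ satisfies $\Gamma\cup\sigma$ and fails $\glut(X\cup Z)$, so it satisfies $\phi\wedge r$. Thus $r\in\sigma$, and $c\cup a\cup b\Vdash\phi$ by~\eqref{eq:M}.

Now let $\tau$ be a proper solution with base $c$ that contains $h$. By (i) and (ii), the proper solutions entailed by $\Gamma,\tau$ are exactly those with base $c$. Those containing $h$ entail $\tau$ in the presence of $\Gamma$, by (ii). The others do not, since the set of all propositional literals satisfies them and $\Gamma$ but not $h$. By (iii), $\tau$ is therefore theory-minimal iff $c$ is not good.

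Taking $\tau=c\cup\{h\}$, with $Z$ a single dummy variable, shows that recognition is $\PiP2$-hard. For general $Z$, the hypothesis $h$ is relevant iff the QBF is false. If the QBF is false, some $c\cup\{h\}$ is theory-minimal and omits $r$. If it is true, every theory-minimal solution omits $h$ and so contains $r$. Hence $r$ is necessary iff the QBF is true.
\end{proof}

\section{Discussion and Future Work}\label{sec:discussion}

The hardness proof of Theorem~\ref{thm:existence} uses two properties of the hypotheses: they mention only $X$, and they can define each assignment to $X$. This is why $\triangle$ and $\circ$ need no separate treatment. The membership proof uses only that formulas can be evaluated in polynomial time. The theorem therefore remains true when theories and observations may use any fixed finite set of additional truth-functional connectives.

The reduction~\eqref{eq:reduction} keeps the theory independent of $\phi$ and places the matrix of the QBF in the observation. A natural next step is to classify $\BD$ abduction by the shapes of theory and observation, as~\cite{CST} does for classical logic.

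\end{document}
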